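# A short proof of the degree theorem for orthogonal quantum invariants of links

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen and Q. Chen proved that the coefficient $F_{\vec\mu}$ of the orthogonal Chern–Simons free energy of a link has order at least $\ell(\vec\mu)-2$ at $q=1$. We give a short proof, which also yields an integral refinement. By taking the trace of $A^d-B^d$ for two explicit triangular matrices, we write each power-sum color as a linear combination of knots and a constant, with coefficients regular at $q=1$. The theorem then follows from the Kauffman skein relation and multilinearity.

## 1. Introduction

Put
$$z=q-q^{-1},\qquad [d]=\frac{q^d-q^{-d}}{z},\qquad \mathcal O=\mathbb Z[z,t^{\pm1}].$$

Let $\mathcal L$ be a zero-framed link with $L$ components. For a tuple of partitions $\vec\lambda=(\lambda^1,\dots,\lambda^L)$, let $W_{\vec\lambda}(q,t)$ be its colored Kauffman invariant. This is the rational function whose value at $t=q^{2N}$, for all large $N$, is the $U_q(\mathfrak{so}_{2N+1})$-invariant of $\mathcal L$ with component $\alpha$ colored by the irreducible module $V_{\lambda^\alpha}$. Following [CC], define
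$$Z=\sum_{\vec\mu}\frac{y_{\vec\mu}}{\mathfrak z_{\vec\mu}}\sum_{\vec\lambda}\chi_{\vec\lambda}(\vec\mu)\,W_{\vec\lambda},\qquad\quad \log Z=\sum_{\vec\mu\neq\vec0}F_{\vec\mu}\,y_{\vec\mu}.$$
Here $y_{\vec\mu}=\prod_{\alpha,i}y_{\alpha,\mu^\alpha_i}$ for independent variables $y_{\alpha,d}$, written $pb_d(z_\alpha)$ in [CC]. If $\mu$ has $m_d$ parts equal to $d$, then $\mathfrak z_\mu=\prod_d d^{m_d}m_d!$. The number $\chi_\lambda(\mu)$ is the irreducible character of the Brauer algebra on $|\mu|$ strands, labeled by $\lambda$, at a permutation of cycle type $\mu$. Both $\mathfrak z$ and $\chi$ extend multiplicatively to tuples.

**Theorem.** *Let $\mathcal L$ be any link, and let $d_1,\dots,d_\ell$ be all the parts of $\vec\mu\ne\vec0$. Then*
$$[d_1]\cdots[d_\ell]\,\bigl(\mathfrak z_{\vec\mu}F_{\vec\mu}-\delta_{\ell,1}\bigr)\in z^{\ell-2}\,\mathcal O.\tag{1}$$
*In particular, for $q=e^u$ and $t$ an independent variable,*
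$$\operatorname{val}_uF_{\vec\mu}\ge \ell-2.\tag{2}$$

Statement (2) follows from (1) because $[d]=d$ at $q=1$. It is the degree theorem [CC, Theorem 1.8], and it implies that the expression in the orthogonal Labastida–Mariño–Ooguri–Vafa conjecture is regular at $q=1$ [CC, Theorem 1.6]. When all parts equal $1$, statement (1) is the integrality theorem for columns [CC, Theorems 1.4 and 7.5].

### Previous work

The only complete proof of (2) that I know is the one in [CC]. It has four stages.

1. A skein induction treats links colored by the vector representation (Theorem 7.3).
2. Idempotents of the Birman–Murakami–Wenzl (BMW) algebra, their branching rule, and a degeneration to the Brauer algebra reduce general partitions to rows (§§7–8).
3. The eigenvalues of the full twist and of its roots, with a second classical limit, give the estimate at certain fractional framings (§§3, 9).
4. An expansion in $\log q$ and $\log t$, polynomiality in the framing, and Zariski density bring the estimate back to framing zero (§9).

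The HOMFLY analogue of (2) is due to Liu and Peng [LP]. In that setting, Aiston's formula [A, M] writes $[d]$ times the $d$-th power sum as a sum of $d$ knots. Liu, Peng and Zhu [LPZ] combine this formula with skein estimates for cumulants, and obtain sharper denominator bounds than the analogue of (1).

Power sums in the Kauffman skein were studied by Morton, Pokorny and Samuelson [MPS]. They transport Aiston's element through the Beliakova–Blanchet section of the BMW algebra and make the result explicit for $d=2$. An expression by knots for general $d$ can be extracted from their main theorem, a presentation of the skein algebra of the torus. That route needs BMW symmetrizers and much longer computations.

### What is new

We keep stage 1, whose argument is Chen and Chen's and is reproved in full as Lemma 1. We replace stages 2–4 by one trace computation, Proposition 2, which gives an orthogonal version of Aiston's formula. All partitions are then treated at once. The proof needs no construction of idempotents, branching rule, twist spectrum, classical limit, fractional framing or interpolation in the framing. To my knowledge this computation and the refinement (1) are new.

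Combining such a formula with cumulants follows the HOMFLY strategy above. Computing weighted traces of braids from $R$-matrix entries goes back to Ram [R1]; see also [HR]. The triangular matrices resemble those used by Perelomov and Popov for Casimir operators [PP].

## 2. Standard facts

We use only the following foundational facts about the invariants.

**The Kauffman polynomial** [K]. There is an invariant $\langle\cdot\rangle$ of framed unoriented links satisfying
$$\langle \mathcal L_+\rangle-\langle \mathcal L_-\rangle=z\bigl(\langle \mathcal L_0\rangle-\langle \mathcal L_\infty\rangle\bigr),\tag{3}$$
where $\mathcal L_\pm$ differ at one crossing and $\mathcal L_0,\mathcal L_\infty$ are its two smoothings. It is multiplicative under split union, a positive curl multiplies it by $t$, and $\langle\bigcirc\rangle=1+(t-t^{-1})/z$.

**The vector representation** [T, W]. Whenever $N$ is fixed, we set $t=q^{2N}$ and work over $\mathbb C(q^{1/2})$. The quantum invariant of a framed link with every component colored by the vector representation $V$ is $\langle\cdot\rangle$.

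The module $V$ has a basis $v_{-N},\dots,v_N$ of vectors with distinct weights. Put $\bar i=i-\frac12\operatorname{sgn}i$. The braiding $\sigma$ and the cup-cap operator $e$ on $V\otimes V$ are
$$\begin{aligned}
\sigma(v_i\otimes v_j)&=q^{\delta_{i,j}-\delta_{i,-j}}\,v_j\otimes v_i+z\,\mathbf 1_{i<j}\,v_i\otimes v_j-z\,\delta_{i,-j}\sum_{m>i}q^{\bar i-\bar m}\,v_{-m}\otimes v_m,\\
e(v_i\otimes v_j)&=\delta_{i,-j}\sum_{m}q^{\bar i-\bar m}\,v_{-m}\otimes v_m.
\end{aligned}\tag{4}$$
This is Turaev's $R$-matrix as used in [CC], with indices shifted by $N+1$. These operators satisfy
$$\sigma-\sigma^{-1}=z(1-e),\qquad \sigma e=t^{-1}e.\tag{5}$$

**Characters.** The modules $V^{\otimes n}$ are semisimple, and $V_\lambda$ has the classical orthogonal character $sb_\lambda(x)$. Here $x$ is the diagonal operator $xv_i=x_iv_i$, with $x_1,\dots,x_N$ indeterminates, $x_0=1$ and $x_{-i}=x_i^{-1}$. Let $\Lambda$ be the algebra with basis $\{sb_\lambda\}$, and put $p_d=\sum_{i=-N}^N x_i^d\in\Lambda$. For large $N$, Schur–Weyl duality gives the Frobenius formula [R2]
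$$\sum_\lambda\chi_\lambda(\mu)\,sb_\lambda=\prod_i p_{\mu_i}.\tag{6}$$
We need this only to read the definition of $Z$. Extending the quantum invariant multilinearly, we may color link components by elements of $\Lambda$. The color $1$ deletes a component.

**Satellites.** For a braid $\beta$ on $n$ strands, put
$$\operatorname{ch}\beta=\operatorname{tr}_{V^{\otimes n}}(\beta\,x^{\otimes n}).$$
Placing braids side by side multiplies these traces. The usual satellite rule reads:

> **(S)** Coloring a component by $\operatorname{ch}\beta$ gives the same invariant as replacing it by the closed braid $\beta$ in its framed tubular neighborhood, with all strands colored by $V$.

Indeed, under the Reshetikhin–Turaev functor [RT], the closed braid is one component colored by $V^{\otimes n}$ with the endomorphism $\beta$ inserted. Write $V^{\otimes n}=\bigoplus V_\lambda\otimes H_\lambda$ and $\beta=\bigoplus 1\otimes\beta_\lambda$. The multiplicity space $H_\lambda$ is a trivial module, so it contributes the scalar $\operatorname{tr}\beta_\lambda$. The resulting color is $\sum\operatorname{tr}(\beta_\lambda)\,sb_\lambda=\operatorname{ch}\beta$.

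## 3. Cumulants of links

Let $M$ be a function on subsets of $\{1,\dots,\ell\}$ with $M(\varnothing)=1$. Its *cumulant* is
$$\kappa(M)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}M(J),\tag{7}$$
where $\pi$ runs over set partitions of $\{1,\dots,\ell\}$. This is the coefficient of $s_1\cdots s_\ell$ in $\log\sum_JM(J)\prod_{h\in J}s_h$. The logarithm of a product is a sum, so for any proper nonempty subset $I$,
$$M(J)=M(J\cap I)\,M(J\setminus I)\ \text{ for all }J\quad\Longrightarrow\quad\kappa(M)=0.\tag{8}$$

For a framed link $\mathcal K$, let $\kappa(\mathcal K)$ be the cumulant of $J\mapsto\langle\mathcal K_J\rangle$, where $\mathcal K_J$ is the sublink formed by the components in $J$.

**Lemma 1.** *If $\mathcal K$ has $\ell\ge1$ components, then $\kappa(\mathcal K)\in z^{\ell-2}\mathcal O$.*

*Proof.* First, every diagram $D$ with $c$ components has $\langle D\rangle\in z^{-c}\mathcal O$. To see this, induct on the number of crossings. A smoothing has at most $c+1$ components, so by (3) the claim is unaffected by crossing changes. These turn $D$ into a framed unlink, for which the claim is clear. This proves the lemma for $\ell=1$.

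Let $\ell\ge2$ and consider a crossing between two different components. Either smoothing fuses them into one. In (7), a partition that separates the two components contributes equally to $\kappa(\mathcal K_+)$ and $\kappa(\mathcal K_-)$. The remaining partitions are exactly the partitions of the components of either smoothing. Applying (3) to the block that contains the crossing gives
$$\kappa(\mathcal K_+)-\kappa(\mathcal K_-)=z\bigl(\kappa(\mathcal K_0)-\kappa(\mathcal K_\infty)\bigr).$$
By induction on $\ell$, the right side lies in $z^{\ell-2}\mathcal O$. Finitely many such crossing changes put the first component above all the others. The link is then split, and its cumulant is $0$ by (8). ∎

## 4. Power sums are combinations of knots

For $a,b\ge0$, consider the braid on $a+b+1$ strands
$$\beta_{a,b}=\sigma_1\cdots\sigma_a\,\sigma_{a+1}^{-1}\cdots\sigma_{a+b}^{-1},\qquad c_{a,b}=\operatorname{ch}\beta_{a,b}.$$
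Its permutation is a single cycle, so its closure is a knot in the solid torus.

**Proposition 2.** *For every $d\ge1$, the color $P_d=[d]\,(p_d-1)$ is a linear combination of $1$ and the $c_{a,b}$ with $a+b<d$. The coefficients are elements of $\mathcal O$ independent of $N$, evaluated at $t=q^{2N}$.*

*Proof.* **Step 1: two triangular matrices.** Put $k_i=q^{2\bar i}$, so that $k_ik_{-i}=1$. Let $r^\pm_{ij}$ be the diagonal entry of $\sigma^{\pm1}$ at $v_i\otimes v_j$. By (4) and (5), we have $r^\pm_{00}=1$, $r^\pm_{ii}=q^{\pm1}$ for $i\ne0$, and
$$r^+_{ij}=z\,(1-\delta_{i,-j}k_i)\,\mathbf 1_{i<j},\qquad r^-_{ij}=-z\,(1-\delta_{i,-j}k_i)\,\mathbf 1_{i>j}\qquad(i\ne j).$$
Define four square matrices of size $2N+1$ by
$$A_{ij}=x_ir^+_{ij},\qquad B_{ij}=x_ir^-_{ij},\qquad C_{ij}=x_i,\qquad S_{ij}=x_ik_i\,\delta_{i,-j}.$$
Then
$$S^2=1,\qquad A-B=z(C-S).\tag{9}$$
Since $A$ is upper triangular and $B$ is lower triangular,
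$$\operatorname{tr}(A^d-B^d)=(q^d-q^{-d})\sum_{i\ne0}x_i^d=zP_d.\tag{10}$$

Now consider the diagonal entry of $\sigma_1^{\varepsilon_1}\cdots\sigma_{n-1}^{\varepsilon_{n-1}}$ at $v_{i_1}\otimes\dots\otimes v_{i_n}$, where the $\varepsilon_h$ are signs. Only $\sigma_1^{\varepsilon_1}$ touches the first tensor factor, so in any contributing term it keeps the first index. As it preserves weights, it also keeps the second. The same argument then applies to $\sigma_2^{\varepsilon_2}$, and so on. The entry is therefore $\prod_h r^{\varepsilon_h}_{i_hi_{h+1}}$. Multiplying by $x_{i_1}\cdots x_{i_n}$ and summing gives
$$c_{a,b}=\operatorname{tr}(A^aB^bC).\tag{11}$$

**Step 2: their relations.** Put $w_j=q^{-\bar j}\,v_j\otimes v_{-j}$. By (4),
$$\begin{aligned}
\sigma w_j&=q^{\delta_{j,0}-1}k_{-j}w_{-j}+z\,\mathbf 1_{j<0}\,w_j-z\sum_{m>j}k_{-m}w_{-m}=\sum_i k_i\,r^-_{-i,j}\,w_i,\\
e\,w_j&=\sum_ik_i\,w_i.
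\end{aligned}$$
Thus $SB$ and $SC$ are the matrices of $\sigma$ and $e$ on the span of the $w_j$. By (9) and (5), the matrix of $\sigma^{-1}$ is $SB+z(SC-1)=SA$. The identities $\sigma^{\mp1}\sigma^{\pm1}=1$ and $\sigma^{\mp1}e=t^{\pm1}e$ therefore become
$$ASB=BSA=S,\qquad ASC=tC,\qquad BSC=t^{-1}C.\tag{12}$$
Multiplying $A-B=z(C-S)$ on the left by $AS$ and by $BS$ now gives
$$ASA=S+ztC-zA,\qquad BSB=S-zt^{-1}C+zB.\tag{13}$$

**Step 3: telescoping.** Put
$$T_d=\sum_{a+b=d-1}\operatorname{tr}(B^bSA^a),\qquad U_d=\operatorname{tr}\bigl(S(A^d+B^d)\bigr).$$
For $d\ge1$ we have three identities:
$$\begin{aligned}
P_d&=\sum_{a+b=d-1}c_{a,b}-T_d,\\
T_{d+1}&=T_{d-1}+U_d,\\
U_{d+1}&=U_{d-1}+z\,(t\,c_{d-1,0}-t^{-1}c_{0,d-1})-z^2P_d.
\end{aligned}\tag{14}$$

- For the first, take the trace of $A^d-B^d=\sum_{a+b=d-1}B^b(A-B)A^a$ and use (9), (10) and (11).
- For the second, the two extreme terms of $T_{d+1}$ add up to $U_d$. The others add up to $T_{d-1}$, because $BSA=S$.
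- For the third, multiply the equations (13) by $A^{d-1}$ and $B^{d-1}$ respectively, add their traces, and use (10) and (11).

Since $\operatorname{tr}S=1$, the initial values are $T_0=0$, $T_1=1$, $U_0=2$ and
$$U_1=\sum_i k_{-i}\,(r^+_{i,-i}+r^-_{i,-i})=2+z\sum_{i=1}^N(q^{2i-1}-q^{1-2i})=t+t^{-1}.$$
These values and the coefficients in (14) lie in $\mathcal O$ and involve $N$ only through $t$. By induction on $d$, each of $T_d$, $U_d$ and $P_d$ is a combination of the required kind. ∎

**Example.** The recursion gives
$$[2]\,(p_2-1)=c_{1,0}+c_{0,1}-t-t^{-1},$$
$$[3]\,p_3=c_{2,0}+c_{1,1}+c_{0,2}-z\,(t-t^{-1}-z)\,c_{0,0}.$$
The right side of the first formula is the element $B_2$ of [MPS, §2]. As a check, the unknot colored by $c_{a,b}$ has value $t^{a-b}\langle\bigcirc\rangle$. Both formulas then return the known value $1+(t^d-t^{-d})/(q^d-q^{-d})$ for the unknot colored by $p_d$.

## 5. Proof of the theorem

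Let $\alpha_h$ be the component of $\mathcal L$ to which the part $d_h$ belongs, and fix a large $N$. For $f_1,\dots,f_\ell\in\Lambda$ and $J\subseteq\{1,\dots,\ell\}$, let $M(J)$ be the quantum invariant of $\mathcal L$ with component $\alpha$ colored by
$$\prod_{h\in J,\ \alpha_h=\alpha}f_h.$$
Write $\kappa(f_1,\dots,f_\ell)=\kappa(M)$. By (7), this is multilinear in the $f_h$. We evaluate it on three kinds of arguments.

**Constants.** If some $f_h=1$, the cumulant is $\delta_{\ell,1}$. This is clear for $\ell=1$, and follows from (8) with $I=\{h\}$ for $\ell\ge2$.

**Knots.** Suppose that $f_h=c_{a_h,b_h}$ for every $h$. Form a link $\mathcal K$ by placing the closed braids $\beta_{a_h,b_h}$ with $\alpha_h=\alpha$ side by side along component $\alpha$, in place of that component. Each closed braid is a knot, so $\mathcal K$ has exactly $\ell$ components. Rule (S) gives $M(J)=\langle\mathcal K_J\rangle$. Hence the cumulant is $\kappa(\mathcal K)$ at $t=q^{2N}$, and $\kappa(\mathcal K)\in z^{\ell-2}\mathcal O$ by Lemma 1.

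**Power sums.** Suppose that $f_h=p_{d_h}$ for every $h$, and put $\partial_h=d_h\,\partial/\partial y_{\alpha_h,d_h}$. Let $\vec\mu_J$ consist of the parts indexed by $J$. Applying $\prod_{h\in J}\partial_h$ to a series and setting $y=0$ extracts $\mathfrak z_{\vec\mu_J}$ times its coefficient of $y_{\vec\mu_J}$. For the series $Z$, the result at $t=q^{2N}$ is $M(J)$, by (6). The chain rule for $\partial_1\cdots\partial_\ell\log Z$ is exactly formula (7). Therefore
$$\kappa(p_{d_1},\dots,p_{d_\ell})=\mathfrak z_{\vec\mu}F_{\vec\mu}(q,q^{2N}).$$

By multilinearity and the cases of constants and power sums,
$$[d_1]\cdots[d_\ell]\,\bigl(\mathfrak z_{\vec\mu}F_{\vec\mu}(q,q^{2N})-\delta_{\ell,1}\bigr)=\kappa(P_{d_1},\dots,P_{d_\ell}).$$
Expand each $P_{d_h}$ by Proposition 2. By the cases of constants and knots, the right side equals $G(q,q^{2N})$ for a single element $G\in z^{\ell-2}\mathcal O$ that does not depend on $N$. Two rational functions of $t$ that agree at infinitely many values $t=q^{2N}$ are equal. This proves (1), and hence (2). ∎
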